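# Pseudo entropy of primary operators in $T\bar T$/$J\bar T$-deformed CFTs: finite central charge and the shift of the late-time plateau

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pseudo-(Rényi) entropy after a local primary operator quench in 2D CFTs with $T\bar T/J\bar T$-deformation. Previous results are of first order in the coupling $\lambda$ and keep only the leading terms at large central charge $c$. We obtain the complete first-order correction for any CFT, at any $c$, integer replica index and time. In rational CFTs the $T\bar T$ correction dies out at late times, often more slowly than the $t^{-2}$ found at large $c$. We then go beyond first order and show that the $T\bar T$-deformation moves the late-time plateau away from the logarithm of the quantum dimension. The shift appears at order $\lambda^2$ and is strictly positive in every renormalization scheme. We compute it in closed form and resum its leading logarithms to all orders.

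## 1 Introduction

The AdS/CFT correspondence has made entanglement a basic tool in quantum field theory and gravity. It is natural to ask which properties of entanglement survive when a CFT is modified at short distances. The $T\bar T$ and $J\bar T$ deformations [1–3] are a good testing ground, since they are irrelevant yet solvable and have holographic interpretations [4].

Pseudo entropy [5] extends entanglement entropy to a pair of non-orthogonal states. For a subsystem $A$ one defines

$$\mathcal T_A=\mathrm{tr}_{A^c}\frac{|\psi_1\rangle\langle\psi_2|}{\langle\psi_2|\psi_1\rangle},\qquad S_A^{(k)}=\frac{1}{1-k}\log \mathrm{tr}\,\mathcal T_A^k ,\tag{1.1}$$

and the pseudo entropy is the limit $k\to1$. After a quench by a primary $\mathcal O$ in a rational CFT (RCFT), the excess over the vacuum tends to $\log d_{\mathcal O}$, where $d_{\mathcal O}$ is the quantum dimension. This holds for the Rényi entropy [6] and for the pseudo-Rényi entropy [7]. Combinations of descendants that mix the two chiralities give an additional contribution [8].

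In $T\bar T$-deformed theories, vacuum entanglement has been studied perturbatively [9], non-perturbatively [10] and with form factors [11]. Local quenches were first treated in [12]. The closest work to ours is that of He, Yang, Zhang and Zhao [13]. They computed the $O(c^2)$ and $O(c)$ parts of the first-order correction to the pseudo-Rényi entropy, for general $k$ only at late times. They found a $t^{-2}$ tail and an unchanged plateau. To our knowledge, no result beyond first order is available for these quenches.

This paper removes the large-$c$ restriction and goes beyond first order. Let $\mathcal O$ have weights $(h,\bar h)$, and let the two states be excited at $x_1$ and $x_2$ with regulator $\epsilon$. Our main result is that, in a $T\bar T$-deformed RCFT and for integer $k\ge2$,

$$\lim_{t\to\infty}\Delta S^{(k)}=\log d_{\mathcal O}+\frac{k}{k-1}\,\mathcal E+O(\lambda^3),\tag{1.2}$$

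$$\mathcal E=\frac{\pi^2\lambda^2}{r^4}\left\{\frac{c\,(h+\bar h)}{6}+4h\bar h\left[\Big(\log\frac{r^2}{a^2}-3\Big)^2+\pi^2+\frac12\right]\right\}.\tag{1.3}$$

Here $r^2=(x_1-x_2)^2+4\epsilon^2$, and $a$ is the length at which $\mathcal O$ is renormalized. The plateau is thus protected only at first order.

The paper is organized as follows. Section 2 fixes the setup. Section 3 gives the exact first-order correction and its late-time behavior. Section 4 derives (1.2), the pseudo entropy and the all-orders resummation. Section 5 treats the $J\bar T$-deformation, and section 6 concludes. Two appendices contain the integrals.

## 2 Setup

### 2.1 The $T\bar T$-deformation of correlation functions

We deform a unitary CFT with $c=\bar c$ by

$$S=S_0+\lambda\int d^2w\,T\bar T+O(\lambda^2),\qquad w=x+i\tau,\quad d^2w=dx\,d\tau ,\tag{2.1}$$

with the standard normalization of $T$, as in [13, 14]. We remove a disc of radius $a$ around each operator and a disc of radius $b$ around the branch point, and we subtract power divergences.

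The length $a$ then enters only through logarithms. Changing it adds a multiple of $\lambda\,\partial\bar\partial\mathcal O$ to $\mathcal O$ [15]. Apart from normalization, this is the only covariant first-order ambiguity in the Virasoro family of $\mathcal O$. The length $b$ plays the same role for the twist operator.

### 2.2 The pseudo entropy and the replica method

Take $A=[0,\infty)$ and $|\psi_i\rangle=e^{-iHt-\epsilon H}\mathcal O(x_i)|\Omega_\lambda\rangle$, where $H$ and $|\Omega_\lambda\rangle$ are the deformed Hamiltonian and vacuum. The excess over the deformed vacuum is

$$\Delta S^{(k)}=\frac1{1-k}\log\frac{G_k}{G_1^k},\qquad G_k=\Big\langle\prod_{j=1}^k\mathcal O(w_{2j-1},\bar w_{2j-1})\,\mathcal O^\dagger(w_{2j},\bar w_{2j})\Big\rangle_{\Sigma_k}.\tag{2.2}$$

The $k$-sheeted surface $\Sigma_k$ is mapped to the plane by $w=z^k$. On each sheet the ket and bra operators sit at

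$$w_1=x_1+t-i\epsilon,\quad \bar w_1=x_1-t+i\epsilon,\quad w_2=x_2+t+i\epsilon,\quad \bar w_2=x_2-t-i\epsilon .\tag{2.3}$$

All branches are continued from $t=0$, and $|z|^2$ means $z\bar z$. We write $\Delta S^{(k)}_0$ and $\Delta S^{(k)}_1$ for the terms of order $\lambda^0$ and $\lambda^1$, and define

$$\xi=2\epsilon+i(x_1-x_2),\quad \bar\xi=2\epsilon-i(x_1-x_2),\quad r^2=\xi\bar\xi,\quad L=\log\frac{r^2}{a^2}.\tag{2.4}$$

We use the following property of undeformed RCFTs [6–8]. At late times each ket pairs antiholomorphically with the bra on its own sheet, and holomorphically with the bra on the adjacent sheet. The identity block dominates in every pair, so that

$$G_k=d_{\mathcal O}^{\,1-k}\,R\prod_{\text{hol. pairs}}\xi^{-2h}\prod_{\text{antihol. pairs}}\bar\xi^{-2\bar h},\qquad R\to1 .\tag{2.5}$$

The same factorization into chiral two-point functions holds for Virasoro descendants [8].

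The block expansion also controls $R$. Let $h_*$ be the smallest nonzero weight, of either chirality, in the fusion of $\mathcal O$ with $\mathcal O^\dagger$. A nontrivial channel must occur in at least two pairs, because one-point functions on the $z$-plane vanish. In addition, the map $w=z^k$ corrects each two-point function at relative order $t^{-2}$. Hence

$$\log R=O(t^{-\nu}),\qquad \nu=\min(2h_*,2).\tag{2.6}$$

Each term of $R$ is a power of the pair separations. Differentiating it with respect to the center of a pair costs a factor $1/t$.

## 3 First-order pseudo-Rényi entropy in $T\bar T$-deformed CFTs

### 3.1 The exact correction

Write the first-order change of $G_k$ as $-\lambda I_kG_k$. Then

$$\Delta S_1^{(k)}=\frac{\lambda}{k-1}\,(I_k-kI_1).\tag{3.1}$$

Let $\partial_i=\partial/\partial w_i$. We transform the Ward identity on the $z$-plane back to the coordinates $w_i$. An insertion of $T(w)\,dw$ then acts on $G_k$ as

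$$\Big[\frac{h_k}{z^{k+1}}+\sum_{i=1}^{2k}\big(K_i\,\partial_i+h\,(\partial_iK_i)\big)\Big]dz,\qquad K_i=\frac{(z_i/z)^{k-1}}{z-z_i},\quad h_k=\frac{c\,(k^2-1)}{24k}.\tag{3.2}$$

We multiply by the antiholomorphic counterpart and integrate once over the $z$-plane, which covers all $k$ sheets. The $h_k^2$ term is the vacuum contribution and cancels in the excess. With $\Gamma_{ij}=\pi^{-1}\int d^2z\,K_i\bar K_j$, the integrals of appendix A give

$$\begin{aligned}I_kG_k={}&\pi\sum_{i,j=1}^{2k}\Big[\Gamma_{ij}\,\partial_i\bar\partial_j+h\,(\partial_i\Gamma_{ij})\,\bar\partial_j+\bar h\,(\bar\partial_j\Gamma_{ij})\,\partial_i\Big]G_k\\&+\frac{\pi h_k}{k}\sum_{i=1}^{2k}\Big(\frac{\partial_i}{\bar w_i}+\frac{\bar\partial_i}{w_i}\Big)G_k .\end{aligned}\tag{3.3}$$

For $k\ge2$ and $i\neq j$,

$$\Gamma_{ij}=\log\frac{|z_i|^2|z_j|^2}{b^{2/k}\,|z_i-z_j|^2}-\sum_{n=1}^{k-2}\frac1n\left[\Big(\frac{z_i}{z_j}\Big)^n+\Big(\frac{\bar z_j}{\bar z_i}\Big)^n\right].\tag{3.4}$$

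For $i=j$ the three coefficients in (3.3) are

$$\Gamma_{ii}=\log\frac{k^2|w_i|^2|z_i|^2}{a^2\,b^{2/k}}-\sum_{n=1}^{k-2}\frac2n,\qquad \partial_i\Gamma_{ij}\to\frac{5-k}{2k\,w_i},\qquad \bar\partial_j\Gamma_{ij}\to\frac{5-k}{2k\,\bar w_i}.\tag{3.5}$$

For $k=1$ an infrared divergent constant drops out by translation invariance. One has $\Gamma_{12}=\Gamma_{21}=-\log|w_1-w_2|^2$ and $\Gamma_{ii}=-\log a^2$, with no derivative terms on the diagonal. This gives

$$I_1=\frac{8\pi h\bar h}{r^2}\,(L-1).\tag{3.6}$$

Equations (3.1)–(3.6) express the full first-order correction through the undeformed correlator. They hold in any CFT, for all $c$, $t$, $\epsilon$, $x_1$ and $x_2$. The first line of (3.3) is the part omitted at large $c$. Its logarithmic term generalizes Cardy's formula on the plane [15].

### 3.2 The late-time behavior

Now let the CFT be rational, and put $w=e^{i\Theta}$, $\bar w=e^{-i\bar\Theta}$. The logarithm in (3.4) becomes

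$$-\log\Big(2\sin\frac{\Theta_{ij}}{2k}\Big)-\log\Big(2\sin\frac{\bar\Theta_{ij}}{2k}\Big)+f_i+f_j,\qquad f_i=\frac12\log\frac{|z_i|^2}{b^{2/k}} .$$

The differences $\Theta_{ij}$ and $\bar\Theta_{ij}$ are ordered so that their real parts lie in $(0,2\pi k)$. This ordering persists in real time, so the logarithms of the sines stay on the principal branch. There are three kinds of terms in the first line of (3.3).

1. The terms $f_i$ and $f_j$ multiply an overall translation $\sum_j\bar\partial_j$ or $\sum_i\partial_i$. By (2.5) and (2.6) they contribute $O(t^{-\nu-1}\log t)$.

2. A function $F(w_i)$ that is smooth across a holomorphic pair contributes
$$-2h\,\frac{F(w_2)-F(w_1)}{w_2-w_1}+h\big(F'(w_1)+F'(w_2)\big)=O(t^{-3}),$$
plus $O(t^{-\nu-1}\log t)$ from derivatives of $R$. The same holds for antiholomorphic pairs.

3. The singular parts are $-\log\xi$ for holomorphic partners, $-\log\bar\xi$ for antiholomorphic partners, and $-\log a^2\pm i\pi$ on the diagonal. The phase comes from $\log w_i\bar w_i$. It is opposite for kets and bras and cancels at order $t^{-\nu}$.

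Let $\delta_j$ and $\bar\delta_j$ be the displacements from operator $j$ to its two partners, so that $\delta_j\bar\delta_j=r^2$. The first line of (3.3) reduces to

$$\pi\sum_{j=1}^{2k}\Big[L\,\partial_j\bar\partial_j-\frac{h}{\delta_j}\bar\partial_j-\frac{\bar h}{\bar\delta_j}\partial_j\Big]G_k .$$

On (2.5), $\partial_j$ acts as $\delta_j^{-1}(2h-\delta_j\partial_{\delta_j}\log R)$. Each pair appears twice in the sum. The contribution to $I_k$ is therefore

$$kI_1-\frac{4\pi}{r^2}\Big(L-\frac12\Big)\big(\bar h\,\xi\partial_\xi+h\,\bar\xi\partial_{\bar\xi}\big)\log R+o(t^{-\nu}).$$

The second line of (3.3) contributes $-2\pi h_k(h\bar\xi/\xi+\bar h\xi/\bar\xi)/t^2$ at leading order. Since $\log R=(1-k)(\Delta S^{(k)}_0-\log d_{\mathcal O})$, we find

$$\begin{aligned}\Delta S_1^{(k)}={}&\frac{4\pi\lambda}{r^2}\Big(L-\frac12\Big)\big(\bar h\,\xi\partial_\xi+h\,\bar\xi\partial_{\bar\xi}\big)\Delta S_0^{(k)}\\&-\frac{\pi\lambda c\,(k+1)}{12k\,t^2}\Big(h\frac{\bar\xi}{\xi}+\bar h\frac{\xi}{\bar\xi}\Big)+o(t^{-\nu}).\end{aligned}\tag{3.7}$$

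The first-order correction thus vanishes at late times for every $c$. If $h_*<1$, it decays as $t^{-2h_*}$, and the term omitted at large $c$ dominates.

If $h_*>1$, only the Schwarzian correction enters $R$ at order $t^{-2}$, and $\Delta S^{(k)}_0\simeq\log d_{\mathcal O}+(k+1)(h\xi^2+\bar h\bar\xi^2)/(12kt^2)$. Then

$$\Delta S^{(k)}_1\simeq\frac{\pi\lambda(k+1)}{k\,t^2}\left[\frac{2h\bar h}{3}\Big(L-\frac12\Big)\Big(\frac{\xi}{\bar\xi}+\frac{\bar\xi}{\xi}\Big)-\frac c{12}\Big(h\frac{\bar\xi}{\xi}+\bar h\frac{\xi}{\bar\xi}\Big)\right],\tag{3.8}$$

which continues directly to $k=1$.

**Example 1. The free scalar.** For $\mathcal O=(e^{i\phi/2}+e^{-i\phi/2})/\sqrt2$ one has $h=\bar h=1/8$ and $G_2/G_1^2=(1+|\eta|+|1-\eta|)/2$, with $\eta$ the cross ratio. At late times $|\eta|\simeq\bar\xi/4t$ and $|1-\eta|\simeq\xi/4t$. Hence $\Delta S^{(2)}_0\simeq\log2-\epsilon/t$, and

$$\Delta S_1^{(2)}\simeq-\frac{\pi\lambda\epsilon}{2r^2t}\Big(L-\frac12\Big).$$

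**Example 2. The Ising model.** For the spin operator, $h=\bar h=1/16$ and $G_2/G_1^2$ is the square root of the previous expression. The correction is one quarter of that in example 1. Both tails decay as $1/t$.

Our $O(c)$ term differs from that of [13]. There the angle of $z$ is integrated first, which removes a thin annulus instead of a disc around each double pole. This adds $(\pi h_k/k)(h+\bar h)\sum_i|w_i|^{-2}$ to $I_k$. If we include this term and take $x_1=x_2=x$, $h=\bar h$, small $\epsilon$ and $k\to1$, we recover the early-time result $-2\pi\lambda hc\,t^2/[3(t^2-x^2)^2]$ of [13]. The extra term is a redefinition of $\mathcal O$ that depends on the direction to the entangling point, so we omit it. We also have no overall factor $k$ in front of the $z$-integral, and our late-time coefficient does not coincide with theirs.

## 4 Pseudo entropy in $T\bar T$-deformed CFTs beyond first order

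### 4.1 The late-time limit

The ratio $G_k/G_1^k$ is the normalized matrix element of the twist operator $\sigma(t)$ between $k$ copies of the initial states, divided by its vacuum value. Write $H=H_0+\lambda V+\dots$, and let $U$ be the outgoing Møller operator, $HU=UH_0$. In the outgoing basis,

$$U^\dagger\sigma(t)U=\sigma(t)-i\lambda\int_t^\infty dt'\,[V(t'),\sigma(t)]+\dots,\tag{4.1}$$

$$\Phi\equiv U^\dagger\mathcal O(0)|\Omega_\lambda\rangle=\mathsf T\Big\{\mathcal O(0)\,e^{-i\lambda\int V dt+\dots}\Big\}|0\rangle .\tag{4.2}$$

Operators on the right evolve with $H_0$, and the higher terms in (4.1) are nested commutators.

The interaction density is symmetric in the replicas, so it commutes with $\sigma$ at spacelike separation. All vertices in (4.1) therefore lie in the future light cone of the entangling point. Increasing $t$ translates $\sigma$ and these vertices rigidly into the far future. The state $\Phi$ does not depend on $t$. It is built from $\mathcal O$ and stress tensors, so it lies in the product $\mathcal V\otimes\bar{\mathcal V}$ of the Virasoro modules of $\mathcal O$. We regard it as a matrix $M$ with one index in each module.

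Stress tensors act on each conformal block through the Ward identity. They change neither the dominant block in (2.5) nor its coefficient. As $t\to\infty$, the insertions attached to $\sigma$ decouple and give its vacuum value, which cancels. The insertions attached to the operators follow the pairing in (2.5). With $P$ and $\bar P$ the chiral momenta, we obtain order by order

$$\lim_{t\to\infty}\frac{G_k}{G_1^k}=d_{\mathcal O}^{\,1-k}\,\frac{\mathrm{tr}\big(e^{-\xi P}Me^{-\bar\xi\bar P}M^\dagger\big)^k}{\big(\mathrm{tr}\,e^{-\xi P}Me^{-\bar\xi\bar P}M^\dagger\big)^k}.\tag{4.3}$$

As usual in perturbation theory, we have taken the limit under the vertex integrals. No secular terms arise, because the two pulses separate and quanta softer than $1/t$ carry vanishing weight (see appendix B). Equation (3.7) checks this step independently at first order. Section 4.4 checks it for the leading logarithm at every order.

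A boost acts separately on $\mathcal V$ and $\bar{\mathcal V}$, rescales $P$ and $\bar P$ oppositely, and multiplies $\Phi$ by a constant. For positive $\xi$ and $\bar\xi$, (4.3) therefore depends only on $\xi\bar\xi$. By analyticity this remains true for the values (2.4), and we may set $\xi=\bar\xi=r$:

$$\lim_{t\to\infty}\Delta S^{(k)}=\log d_{\mathcal O}+\frac{\log\mathrm{tr}\rho^k}{1-k},\qquad \rho\propto e^{-rP/2}Me^{-r\bar P}M^\dagger e^{-rP/2}.\tag{4.4}$$

Here $\rho$ is a density matrix. To all orders, the late-time pseudo-Rényi entropy is real. It equals the ordinary Rényi entropy of a quench with regulator $r/2$.

### 4.2 The outgoing state

Let $u=t-x$ and $v=t+x$. The energy densities are $e(u)=-T/2\pi$ and $\bar e(v)=-\bar T/2\pi$, with $P=\int e\,du$. Writing $\Phi=o\otimes\bar o+\lambda\Phi_1+\dots$, we have

$$\Phi_1=-2\pi^2i\int du\,dv\;\mathsf T\{e(u)\bar e(v)\mathcal O(0)\}|0\rangle .\tag{4.5}$$

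The translates of $o$ span a subspace $\mathcal V_\parallel$. It has one state for each momentum $p>0$, and $o$ has weight $p^{2h-1}dp$. Let $\mathcal V_\perp$ be the orthogonal complement.

First project the holomorphic factor on $\mathcal V_\perp$. The commutator $[e(u),\mathcal O(0)]$ contains only $\mathcal O$ and $\partial\mathcal O$, so it drops out. The remaining time ordering is $\mathcal O\bar e+\theta(u+v)[\bar e,\mathcal O]$. The first term vanishes after the $u$-integral, because $Po\in\mathcal V_\parallel$. The $\delta(v)$ part of the commutator leaves

$$-2\pi^2i\,\chi\otimes\bar P\bar o,\qquad \chi=\Pi_\perp\int_0^\infty du\,e(u)\,o .\tag{4.6}$$

The $\delta'(v)$ part is a contact term of spin two, which is absent with our rotation-invariant cutoff. Its antiholomorphic factor is $\bar o$, so it could not affect section 4.3 in any case. There is no component in $\mathcal V_\perp\otimes\bar{\mathcal V}_\perp$.

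Appendix B shows that, at momentum $p$, the squared norm of $\chi$ relative to that of $o$ is $p^2n/4\pi^2$, where

$$n=\frac{c}{24h(2h+1)}+\frac{5}{4(2h+1)}-\psi^{(1)}(2h+1).\tag{4.7}$$

We denote the digamma and trigamma functions by $\psi^{(0)}$ and $\psi^{(1)}$.

The component in $\mathcal V_\parallel\otimes\bar{\mathcal V}_\parallel$ has the form $F(P,\bar P)\,o\otimes\bar o$. The first-order two-point function is the Laplace transform of $2\,\mathrm{Re}F$, so (3.6) fixes $\mathrm{Re}F$. To invert it we use

$$\langle p\bar p\log p\bar p\rangle=\frac{4h\bar h}{r^2}\big[\psi^{(0)}(2h+1)+\psi^{(0)}(2\bar h+1)-\log r^2\big],$$

where the average has weight $p^{2h-1}\bar p^{2\bar h-1}e^{-\xi p-\bar\xi\bar p}$.

The imaginary part follows as in Watson's theorem. Matrix elements of the Fourier modes of $e$ and $\mathcal O$ are real. Complex conjugation therefore sends $(u,v)\to(-u,-v)$ and turns time ordering into anti-time ordering. The two orderings add up to $P\bar P\,o\otimes\bar o$, so $\mathrm{Im}F=-\pi^2p\bar p$. This is half the phase of the S-matrix $e^{-2\pi^2i\lambda P\bar P}$ [16]. Altogether,

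$$\begin{aligned}\Phi_1={}&\pi P\bar P\Big[\log(a^2P\bar P)+1-\psi^{(0)}(2h+1)-\psi^{(0)}(2\bar h+1)-i\pi\Big]o\otimes\bar o\\&-2\pi^2i\,\big(\chi\otimes\bar P\bar o+Po\otimes\bar\chi\big).\end{aligned}\tag{4.8}$$

As a check, take $\bar h=0$. Only the last term survives, and its norm gives a relative correction $\pi^2\lambda^2c\,h(2h+1)/6r^4$ to the two-point function. At $h=2$ this agrees with the result $\langle TT\rangle=c/2z^4+5\pi^2\lambda^2c^2/6z^6\bar z^2$ of [14].

### 4.3 The second-order plateau

The zeroth-order state is a product. Multiply $\Phi$ by $e^{-r(P+\bar P)/2}$ and normalize $o$ and $\bar o$. Let $B$ be the part of $\lambda\Phi_1$ that is orthogonal to $o$ in the first factor and to $\bar o$ in the second.

Eliminating the row and column of $o$ and $\bar o$ by a Schur complement changes $B$ only at order $\lambda^2$. So $\rho$ has one eigenvalue near 1, and the others are those of $BB^\dagger$ up to $O(\lambda^3)$. This is the usual mechanism of perturbative entanglement [17]. In particular, the second-order terms in the action and in $\mathcal O$ are not needed.

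Put $\alpha=2h$ and $y=rP$. In the state $o$, the variable $y$ has the Gamma distribution with shape $\alpha$, so $X=(y-\alpha)o/\sqrt\alpha$ is a unit vector orthogonal to $o$. The moments of this distribution give

$$\langle X|\,y\log y\,|o\rangle=\sqrt\alpha\,\big[1+\psi^{(0)}(\alpha+1)\big].$$

They also show that the part $Y_\parallel$ of $y\log y\,o$ orthogonal to both $o$ and $X$ has

$$\|Y_\parallel\|^2=\alpha(\alpha+1)\,\psi^{(1)}(\alpha+1)-\alpha .$$

Define $Y=Y_\parallel-2\pi i\,r\chi$. By (4.7), the second term has squared norm $\alpha(\alpha+1)n$. The trigamma functions cancel in the sum:

$$\|Y\|^2=\frac{c+6h}{12}.\tag{4.9}$$

The digamma functions cancel against those in (4.8), and we obtain

$$B=\frac{\pi\lambda}{r^2}\Big[\sqrt{4h\bar h}\,(3-L-i\pi)\,X\otimes\bar X+\sqrt{2\bar h}\;Y\otimes\bar X+\sqrt{2h}\;X\otimes\bar Y\Big].\tag{4.10}$$

Since $Y\perp X$, this is a $2\times2$ matrix. Its squared norm is the quantity $\mathcal E$ in (1.3). The eigenvalues $e_\pm$ of $BB^\dagger$ are determined by

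$$e_++e_-=\mathcal E,\qquad e_+e_-=\Big(\frac{\pi\lambda}{r^2}\Big)^4\,\frac{h\bar h\,(c+6h)(c+6\bar h)}{36}.\tag{4.11}$$

The largest eigenvalue of $\rho$ is $1-\mathcal E+O(\lambda^3)$. Hence $\mathrm{tr}\rho^k=1-k\mathcal E+O(\lambda^3)$ for $k\ge2$, which establishes (1.2).

The limit $k\to1$ does not commute with the expansion in $\lambda$, so we compute the pseudo entropy from the eigenvalues. To leading order,

$$\lim_{t\to\infty}\Delta S=\log d_{\mathcal O}+\sum_\pm e_\pm\,(1-\log e_\pm).\tag{4.12}$$

The shift is of order $\lambda^2\log(r^4/\lambda^2)$.

The shift cannot be removed by a choice of $a$, since

$$\mathcal E\ \ge\ \frac{\pi^2\lambda^2}{r^4}\Big[\frac{c\,(h+\bar h)}6+(4\pi^2+2)\,h\bar h\Big]>0\tag{4.13}$$

for $\lambda\ne0$ and $\mathcal O\neq\mathbb 1$. For $x_1\ne x_2$ it stays finite as $\epsilon\to0$. The plateau then depends on the distance between the two insertions, unlike in the undeformed theory.

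For the two examples of section 3.2,

$$\mathcal E_{\rm scalar}=4\,\mathcal E_{\rm Ising}=\frac{\pi^2\lambda^2}{16\,r^4}\Big[(L-3)^2+\pi^2+\frac76\Big].$$

### 4.4 Leading logarithms to all orders

Cardy showed that the leading terms $(\lambda\log a)^N$ are resummed by multiplying each operator, in momentum space, by an exponential of its squared momentum. All other terms have fewer logarithms (eq. (1.5) of [15]). The normalization follows from $\Gamma_{ii}$, which gives $\mathcal O\to e^{-\pi\lambda L\,\partial\bar\partial}\mathcal O$.

Take $\lambda\to0$ with $g=\pi\lambda L/r^2$ fixed. Then $M(p,\bar p)\propto p^{h-1/2}\bar p^{\bar h-1/2}e^{-gr^2p\bar p}$. Integrating over the antiholomorphic momenta in (4.3) gives

$$\lim_{t\to\infty}\Delta S^{(k)}=\log d_{\mathcal O}+\frac1{1-k}\log\frac{Z_k}{Z_1^k},\qquad Z_k=\int_0^\infty\prod_{j=1}^k\frac{dy_j\;y_j^{2h-1}e^{-y_j}}{[1+g(y_j+y_{j+1})]^{2\bar h}},\tag{4.14}$$

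with $y_{k+1}=y_1$. The integral converges for $g>0$. For $g<0$ it stands for its power series.

One can also apply the differential operator directly to each insertion in (2.5). This gives the same series without using section 4.1. Its first term is $\log(Z_k/Z_1^k)=-4kh\bar h\,g^2$, in agreement with the $L^2$ term of (1.3).

Finally, let $h=\bar h$ and $g\to\infty$, and put $y_j=e^{s_j}$. For $-\log g\ll s_j\ll0$ the integrand becomes $g^{-2hk}\prod_j[2\cosh\frac{s_j-s_{j+1}}2]^{-2h}$. It decays exponentially in the differences $s_j-s_{j+1}$ and outside this window. The integral is therefore proportional to the length $\log g$ of the window, up to bounded edge terms. The Fourier transform of each factor is $\mu(\omega)=|\Gamma(h+i\omega)|^2/\Gamma(2h)$, so

$$\lim_{t\to\infty}\Delta S^{(k)}=\log d_{\mathcal O}+\log\log g+\frac1{1-k}\log\Big[4^{hk}\!\int\frac{d\omega}{2\pi}\,\mu(\omega)^k\Big]+o(1).\tag{4.15}$$

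In this regime the plateau grows without bound.

## 5 Pseudo-Rényi entropy in $J\bar T$-deformed CFTs

Now take $S=S_0+\lambda\int d^2w\,J\bar T$. Let $q_i=q$ for kets and $q_i=-q$ for bras. An insertion of $J(w)\,dw$ gives $\sum_iq_i\,dz/(z-z_i)$. Equation (3.1) still holds, and the integrals of appendix A give

$$I_kG_k=\pi\sum_{i,j}q_i\Big[\Gamma^J_{ij}\,\bar\partial_j+\bar h\,(\bar\partial_j\Gamma^J_{ij})\Big]G_k+\frac{\pi h_k}{k}\sum_i\frac{q_i}{\bar w_i}\,G_k .\tag{5.1}$$

For $k\ge2$ and $i\ne j$,

$$\Gamma^J_{ij}=\log\frac{|z_i|^2}{|z_i-z_j|^2}-\sum_{n=1}^{k-2}\frac1n\Big(\frac{\bar z_j}{\bar z_i}\Big)^n .\tag{5.2}$$

On the diagonal,

$$\Gamma^J_{ii}=\log\frac{k^2|w_i|^2}{a^2}-\sum_{n=1}^{k-2}\frac1n,\qquad \bar\partial_j\Gamma^J_{ij}\to\frac{3-k}{2k\,\bar w_i}.\tag{5.3}$$

For $k=1$ one finds $I_1=2\pi q\bar h\,(2L-1)/(\bar w_2-\bar w_1)$. The last term of (5.1) has the form found in [13]. The double sum completes it to a result valid at all $c$ and all times.

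## 6 Conclusion and prospect

We have obtained the complete first-order pseudo-Rényi entropy of a primary quench for both deformations. In $T\bar T$-deformed RCFTs this correction decays at late times, with an exponent set by the lightest fusion channel.

The lasting effect begins at second order, where the interaction entangles the outgoing left- and right-movers. It raises the plateau by (1.2) for the pseudo-Rényi entropy and by (4.12) for the pseudo entropy. Beyond second order, the plateau is real and depends on the insertions only through $r$. Its leading logarithms are given by (4.14).

These results hold in perturbation theory, and we make no claim about convergence of the full series. We have not treated states with two different couplings, which were also considered in [13]. For $J\bar T$, the analogue of $\chi$ contains $\int J$ and has a logarithmically infrared divergent norm, so section 4.1 does not apply. This suggests that the entropy keeps growing at second order, but we have not derived this.

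## A Details of the integrals on the replica surface

The kernel in (3.2) has the expansions

$$K_i=\sum_{n\ge k-1}\frac{z_i^n}{z^{n+1}}\quad(|z|>|z_i|),\qquad K_i=-\sum_{n\le k-2}\frac{z_i^n}{z^{n+1}}\quad(|z|<|z_i|).$$

Take $|z_i|<|z_j|$. The angular integral pairs equal values of $n$, so the annulus between the two points does not contribute. Integrating over $|z|>b^{1/k}$ gives

$$\begin{aligned}\Gamma_{ij}={}&\sum_{n\ge k-1}\frac1n\Big(\frac{z_i}{z_j}\Big)^n+\sum_{n\ge1}\frac1n\Big(\frac{\bar z_i}{\bar z_j}\Big)^n+\log\frac{|z_i|^2}{b^{2/k}}\\&+\sum_{n=1}^{k-2}\frac1n\left[\Big(\frac{z_i\bar z_j}{b^{2/k}}\Big)^n-\Big(\frac{\bar z_j}{\bar z_i}\Big)^n\right].\end{aligned}$$

The powers of $b$ renormalize the twist operator by operators localized at the branch point, as in [18]. Dropping them and summing the series gives (3.4). The opposite ordering follows from $\Gamma_{ji}=\overline{\Gamma_{ij}}$. After this subtraction $\partial_i\bar\partial_j\Gamma_{ij}=0$, so (3.3) has no $h\bar h$ term.

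With a circular cutoff, the integral of a double pole is the derivative of the integral of the simple pole. The derivatives in (3.2) may therefore be taken outside the integral. The cross term with the Schwarzian involves only $n=k$:

$$\int d^2z\,K_i\,\bar z^{-k-1}=\frac{\pi}{k\,\bar w_i}.$$

For the diagonal terms, take a disc $D$ of radius $\rho_0$ centered on the insertion, and use it as the origin. Split the insertion into two points $w'$ and $w''$. In $D$, $K_i\,dz$ equals $dw/(w-w')$ plus a holomorphic form. The singular integrals are

$$\int_D\frac{d^2w}{(w-w')(\bar w-\bar w'')}=\pi\log\frac{\rho_0^2-w'\bar w''}{|w'-w''|^2},\qquad \int_D\frac{d^2w\;w^n}{\bar w-\bar w''}=-\frac{\pi\,w''^{\,n+1}}{n+1}.$$

Replace $|w'-w''|^2$ by $a^2$. Then evaluate these expressions and their derivatives $\partial_{w'}$, $\partial_{\bar w''}$, $\partial_{w'}\partial_{\bar w''}$ at the origin. The results equal the corresponding integrals over $a<|w|<\rho_0$, apart from a power divergence $\pi/a^2$.

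The diagonal terms are thus the coincidence limits of $\Gamma_{ij}+\log(|w_i-w_j|^2/a^2)$ and of its derivatives. Using $dw/dz=kz^{k-1}$ gives (3.5).

For the $J\bar T$-deformation, replace $K_i$ by $1/(z-z_i)$. The modes $0\le n\le k-2$ now contribute in the annulus between $z_i$ and $z_j$ instead of near the origin. The same steps give (5.2) and (5.3).

## B Details of the norm of $\chi$

Let $e_l=\int du\,e(u)e^{-ilu}$, and define the chiral modes $O_p$ in the same way. With $\alpha=2h$,

$$[e_l,e_{l'}]=(l'-l)\,e_{l+l'}+\frac c{12}\,l'^3\,\delta(l+l'),\qquad [e_l,O_{p-l}]=(p-hl)\,O_p,$$

and $\langle O_p^\dagger O_{p'}\rangle=p^{\alpha-1}\delta(p-p')$ for $p>0$.

By scaling we may set the total momentum to $p=1$. The vectors $v_l=\Pi_\perp e_lO_{1-l}|0\rangle$ vanish unless $0<l<1$, and $\chi$ is proportional to $\frac{i}{2\pi}\int dl\,v_l/l$. Therefore $n=\iint dl\,dl'\,\langle v_{l'}|v_l\rangle/(ll')$.

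Commuting $e_{-l'}$ through $e_l$ and subtracting the projection on $\mathcal V_\parallel$ gives

$$\begin{aligned}\langle v_{l'}|v_l\rangle={}&\frac c{12}\,l^3(1-l)^{\alpha-1}\delta(l-l')+(m+hl)(m+hl')\,m^{\alpha-1}\theta(m)\\&+(l+l')\big[1-l_>+h(l_>-l_<)\big](1-l_>)^{\alpha-1}-f(l)f(l').\end{aligned}$$

Here $m=1-l-l'$ and $f(l)=(1-l+hl)(1-l)^{\alpha-1}$, while $l_>$ and $l_<$ are the larger and smaller of $l,l'$.

The first term contributes $c/[12\alpha(\alpha+1)]$ to $n$. The other three add up to zero when $l$ or $l'$ vanishes, so the integral is infrared finite. To integrate them separately, insert $(ll')^s$ and put $\beta=1/(\alpha+1)$. They give $N_1+N_2-N_3$, where

$$\begin{aligned}N_1&=\frac{\Gamma(1+s)^2\,\Gamma(\alpha+2)}{\Gamma(\alpha+2+2s)}\Big[\frac1{s^2}+\frac{1-\beta}{s}+\frac{1-\beta}4\Big],\\N_2&=\frac{\Gamma(1+2s)\,\Gamma(\alpha+1)}{\Gamma(\alpha+2+2s)}\Big[\frac3s+\frac72+O(s)\Big],\\N_3&=\Big[\frac{\Gamma(1+s)\,\Gamma(\alpha+1)}{\Gamma(\alpha+1+s)}\Big]^2\Big(\frac1s+\frac12\Big)^2 .\end{aligned}$$

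With $\kappa=\psi^{(0)}(\alpha+1)+\gamma_E$, expansion in $s$ yields

$$\begin{aligned}N_1-N_3&=-\frac{3\beta}s+6\beta\kappa+6\beta^2-\frac{9\beta}4-\psi^{(1)}(\alpha+1)+O(s),\\N_2&=\frac{3\beta}s-6\beta\kappa-6\beta^2+\frac{7\beta}2+O(s).\end{aligned}$$

The sum is $5\beta/4-\psi^{(1)}(\alpha+1)$, which gives (4.7).

As a check, take the current of a free boson, with $c=h=1$. Then $\chi$ is a three-particle state with amplitude $\sum_{i<j}(l_i+l_j)^{-1}$. Integrating over the simplex $l_1+l_2+l_3=1$ gives

$$n=\frac16\int dl_1dl_2\;l_1l_2l_3\Big(\sum_{i<j}\frac1{l_i+l_j}\Big)^2=\frac1{72}+\frac53-\frac{\pi^2}6,$$

in agreement with (4.7).

## References

[1] F. A. Smirnov and A. B. Zamolodchikov, *On space of integrable quantum field theories*, arXiv:1608.05499.

[2] A. Cavaglià, S. Negro, I. M. Szécsényi and R. Tateo, *$T\bar T$-deformed 2D quantum field theories*, arXiv:1608.05534.

[3] M. Guica, *An integrable Lorentz-breaking deformation of two-dimensional CFTs*, arXiv:1710.08415.

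[4] L. McGough, M. Mezei and H. Verlinde, *Moving the CFT into the bulk with $T\bar T$*, arXiv:1611.03470.

[5] Y. Nakata, T. Takayanagi, Y. Taki, K. Tamaoka and Z. Wei, *Holographic pseudo entropy*, arXiv:2005.13801.

[6] S. He, T. Numasawa, T. Takayanagi and K. Watanabe, *Quantum dimension as entanglement entropy in two dimensional conformal field theories*, arXiv:1403.0702.

[7] W.-z. Guo, S. He and Y.-X. Zhang, *On the real-time evolution of pseudo-entropy in 2d CFTs*, arXiv:2206.11818.

[8] S. He, J. Yang, Y.-X. Zhang and Z.-X. Zhao, *Pseudo-entropy for descendant operators in two-dimensional conformal field theories*, arXiv:2301.04891.

[9] B. Chen, L. Chen and P.-X. Hao, *Entanglement entropy in $T\bar T$-deformed CFT*, arXiv:1807.08293.

[10] W.-X. Lai, H. Wang and Y. Xu, *Non-perturbative aspects of entanglement structures in $T\bar T$-deformed CFTs*, arXiv:2507.15220.

[11] O. A. Castro-Alvaredo, S. Negro and F. Sailis, *Entanglement entropy from form factors in $T\bar T$-deformed integrable quantum field theories*, arXiv:2306.11064.

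[12] S. He and H. Shu, *Correlation functions, entanglement and chaos in the $T\bar T/J\bar T$-deformed CFTs*, arXiv:1907.12603.

[13] S. He, J. Yang, Y.-X. Zhang and Z.-X. Zhao, *Pseudo entropy of primary operators in $T\bar T/J\bar T$-deformed CFTs*, arXiv:2305.10984.

[14] P. Kraus, J. Liu and D. Marolf, *Cutoff AdS$_3$ versus the $T\bar T$ deformation*, arXiv:1801.02714.

[15] J. Cardy, *$T\bar T$ deformation of correlation functions*, arXiv:1907.03394.

[16] S. Dubovsky, R. Flauger and V. Gorbenko, *Solving the simplest theory of quantum gravity*, arXiv:1205.6805.

[17] V. Balasubramanian, M. B. McDermott and M. Van Raamsdonk, *Momentum-space entanglement and renormalization in quantum field theory*, arXiv:1108.3568.

[18] J. Cardy and P. Calabrese, *Unusual corrections to scaling in entanglement entropy*, arXiv:1002.4353.
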